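\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
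\newcommand{\ad}{\mathrm{ad}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}

\title[Zariski semicontinuity of slopes]{Zariski semicontinuity of slopes in families on the Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ be a $p$-adic field and $X$ a Fargues--Fontaine curve over $E$. We prove that the Harder--Narasimhan polygon of a vector bundle on $X\times_E S$ is semicontinuous for the Zariski topology of the $E$-variety $S$. For families over a rigid space, we prove that around each $E$-rational point the loci where the polygon lies above a given one are cut out, on $E$-points, by analytic equations. As an application, we show that the complement of the image of a $p$-adic period morphism meets every finite-dimensional $\QQ_p$-subspace of an affine chart in an algebraic set. We also show that the non-\'etale locus of a family of $\varphi$-modules over the Robba ring is locally analytic.
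\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Shatz \cite{Shatz} states that in an algebraic family of vector bundles on a projective curve, the locus where the Harder--Narasimhan polygon lies above a given polygon is Zariski closed. Grothendieck and Katz \cite{Katz} proved the corresponding statement for Newton polygons of $F$-crystals. In both cases the strata are defined by equations.

Let $E$ be a finite extension of $\QQ_p$, and let $X$ be the Fargues--Fontaine curve attached to $E$ and to an algebraically closed perfectoid field \cite{FF}. Vector bundles on $X$ have Harder--Narasimhan polygons, and one would like to have Shatz's theorem for them. The usual proof is not available. The scheme $X$ is not of finite type over $E$, its cohomology groups are infinite-dimensional, and there is no Quot scheme.

Bundles on $X$ vary in two ways. In a \emph{geometric} family the perfectoid base varies, and Kedlaya and Liu \cite[Theorem 7.4.5]{KL} proved that the polygon is semicontinuous on the underlying topological space. In an \emph{arithmetic} family the coefficients vary, as they do in a family of $(\varphi,\Gamma)$-modules. Here Kedlaya and Liu \cite{KLfam} showed that \'etaleness spreads from a rigid point to a neighborhood, and Liu \cite{Liu} proved semicontinuity around a rigid point for the analytic topology. Liu also treated the closed stratum, where the polygon is the same as at the given point, and constructed a slope filtration over it. To our knowledge it has remained open whether the other strata are defined by equations.

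There is some reason to doubt that they are. The simplest interesting stratum is the non-admissible locus in the Grassmannian $\Gr(2,5)$ found by Hartl \cite{HartlCR,Hartl}. It is non-empty and has no classical point, and Hartl describes it as the image of a compact set under a map which is continuous but not analytic. Nevertheless, Shatz's theorem holds for $X$.

Write $\nu(s)$ for the decreasing sequence of slopes of the fiber at $s$, and $\succeq$ for the dominance order (see \S\ref{subsec:slopes} and Definition~\ref{def:family}).

\begin{introtheorem}[Theorem~\ref{thm:algebraic}]\label{thm:A}
Let $S$ be a scheme of finite type over $E$ and $\cE$ a vector bundle of rank $n$ on $X\times_E S$. For every decreasing sequence $\nu\in\RR^n$, the closed points $s$ with $\nu(s)\succeq\nu$ are the closed points of a Zariski closed subset of $S$.
\end{introtheorem}

Families of $\varphi$-modules are analytic rather than algebraic. For these we prove the following statement, whose proof occupies most of the paper.

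\begin{introtheorem}[Theorem~\ref{thm:analytic}]\label{thm:B}
Let $S$ be a rigid analytic space over $E$, let $\cE$ be a vector bundle on $X^{\ad}\times_E S$, and let $x\in S(E)$. There is an affinoid neighborhood $U$ of $x$ such that, for every $\nu$, the set
\[
\{s\in U(E)\mid \nu(s)\succeq\nu\}
\]
is the set of $E$-points of a Zariski closed subset of $U$.
\end{introtheorem}

\begin{remark*}
We make three comments on the scope of these results.
\begin{enumerate}
\item Theorem~\ref{thm:B} is necessarily local on $S$ (Example~\ref{ex:global}).
\item Topological semicontinuity does not imply either theorem. It holds for continuous families, and in such a family any closed set can be a stratum (Example~\ref{ex:continuous}).
\item Theorem~\ref{thm:B} can be applied over every finite extension of $E$, but the neighborhood we obtain depends on the extension. We do not know whether a single neighborhood works for all classical points. Theorem~\ref{thm:A} has no such restriction.
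\end{enumerate}
\end{remark*}

Our first application concerns the image of the period morphism for $p$-divisible groups, that is, the admissible locus. The problem of describing it goes back to Grothendieck (see \cite{HartlCR}). Let $C$ be a complete algebraically closed extension of $\QQ_p$.

\begin{introtheorem}[Corollaries~\ref{cor:newton} and \ref{cor:admissible}]\label{thm:C}
Let $C^N$ be a standard affine chart of the Grassmannian attached to a $p$-divisible group over $\overline{\mathbb F}_p$, and let $L\subset C^N$ be a finite-dimensional affine $\QQ_p$-subspace. The non-admissible points of $L$ are the common zeros of finitely many polynomials on $L$ with coefficients in $\QQ_p$. In particular, a $\QQ_p$-line through an admissible point contains only finitely many non-admissible points.
\end{introtheorem}

The second application is to arithmetic families over the Robba ring.

\begin{introtheorem}[Corollary~\ref{cor:robba}]\label{thm:D}
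Let $M$ be a family of $\varphi$-modules over the Robba ring, parametrized by an $E$-affinoid $S$, and let $x\in S(E)$. Near $x$, the $E$-points at which $M$ is not \'etale are the common zeros of finitely many analytic functions. If $S$ is smooth at $x$ and $x$ is a limit of \'etale $E$-points, then almost all $E$-points near $x$ are \'etale.
\end{introtheorem}

The proofs replace the dimension of cohomology by Colmez's Dimension of Banach--Colmez spaces \cite{Colmez}, which is the dimension of a vector space over a division algebra $\sC$. We use it in the form given by Le Bras \cite{LeBras}. The polygon is then determined by the ranks of matrices over $\sC$, and Theorem~\ref{thm:A} follows from an interpolation argument.

For an analytic family, the matrices have entries in $\sC[[s_1,\dots,s_m]]$, and they lead to equations which a priori are only formal. To prove convergence, we put the family in a triangular normal form. This uses a successive approximation of the kind found in \cite{Liu}, and the resulting extensions are those of the charts of \cite[\S V.3]{FS}. We then modify the family along arcs, in the manner of Langton \cite{Langton}. Together with Artin approximation, this shows that the formal equations converge along almost every line. We conclude by the classical principle that a series which converges on enough lines is convergent (cf.\ \cite{AM}).

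\subsection*{Outline}
Section~\ref{sec:background} recalls the curve, constructs the division algebra $\sC$, and fixes the definition of families. In Section~\ref{sec:results} we give two examples and prove Theorems~\ref{thm:A} and \ref{thm:B}. Theorems~\ref{thm:C} and \ref{thm:D} are deduced in Section~\ref{sec:applications}.

\section{Background and preliminary lemmas}\label{sec:background}

\subsection{Review of the curve}
Let $\pi$ be a uniformizer of $E$ and $\mathbb F_q$ its residue field. Fix a complete algebraically closed nonarchimedean field $F\supset\overline{\mathbb F}_q$, with valuation $v$ scaled so that $\QQ\subset v(F^\times)$. The curve $X=X_E$ is a regular noetherian $E$-scheme of dimension one. Its closed points have degree one, its line bundles are the $\cO(a)$ for $a\in\ZZ$, and $\cO(1)$ is ample. We use the following facts from \cite[Chapters 2, 5, 6, 8]{FF} and \cite[Chapter II]{FS}.

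\begin{enumerate}
\item[(X1)] Every vector bundle is a direct sum of stable bundles $\cO(\lambda)$, $\lambda\in\QQ$. The bundle $\cO(\lambda)\otimes\cO(\mu)$ is semistable of slope $\lambda+\mu$. One has $H^0(\cO(\lambda))=0$ for $\lambda<0$ and $H^1(\cO(\lambda))=0$ for $\lambda\ge0$.
\item[(X2)] For $E'/E$ finite, $X\otimes_EE'\simeq X_{E'}$. Pushforward from $X_{E'}$ to $X$ preserves degrees and semistability. If $E'/E$ is unramified of degree $k$ and $a$ is prime to $k$, then $\cO(a/k)$ is the pushforward of $\cO(a)$.
\end{enumerate}

We also need the description of bundles by matrices. Let $B^b$ be the ring of series $f=\sum_{i\gg-\infty}[f_i]\pi^i$ in $W_{\cO_E}(F)[1/\pi]$ with bounded coefficients $f_i\in F$. For $\tau>0$ put
\[
w_\tau(f)=\min_i\,\bigl(i+\tau v(f_i)\bigr).
\]
This is a valuation. For $f\ne0$ it is a concave, hence continuous, function of $\tau$, and $w_\tau(\varphi f)=w_{q\tau}(f)$. Let $\cB$ and $\cB'$ be the completions of $B^b$ for $\min(w_1,w_q)$ and for $w_1$. Both the identity and $\varphi$ extend to continuous maps $\cB\to\cB'$. The ring $\cB$ is a principal ideal domain. The adic curve $X^{\ad}$ is obtained from $\Spa\cB$ by gluing its two ends along these maps, and it has the same vector bundles and cohomology as $X$. This gives the following.

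\begin{enumerate}
\item[(X3)] Every bundle of rank $n$ has the form $\cM(\Phi)$ for some $\Phi\in\GL_n(\cB')$. A morphism $\cM(\Phi)\to\cM(\Phi')$ is a matrix $g$ over $\cB$ with $g\Phi=\Phi'\varphi(g)$. The cohomology of $\cM(\Phi)$ is that of the complex $\cB^n\to\cB'^n$, $f\mapsto f-\Phi\varphi(f)$.
\end{enumerate}

Call a monomial matrix \emph{standard} if its nonzero entries are powers of $\pi$. We have $\cO(a/k)=\cM(b)$ for a standard matrix $b$ of size $k$ with $b^k=\pi^{-a}$.

\begin{lemma}\label{lem:closed}
Let $b$ be a standard matrix such that $\cM(b)$ is semistable of slope $\lambda<0$. Then the map $\cB^n\to\cB'^n$, $f\mapsto f-b\varphi(f)$, has closed image.
\end{lemma}

\begin{proof}
Write $be_j=\pi^{a_j}e_{\sigma(j)}$. The average of the $a_j$ over each cycle of $\sigma$ is $-\lambda$, so there are real numbers $c_j$ with $c_{\sigma(j)}+a_j=c_j-\lambda$. For a vector $f$ put $w_\tau(f)=\min_j(w_\tau(f_j)+c_j)$. Then $w_\tau(b\varphi f)=w_{q\tau}(f)-\lambda$. We claim that for $0\neq f\in(B^b)^n$,
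\[
w_1(f-b\varphi f)=\min\bigl(w_1(f),\,w_q(f)-\lambda\bigr).
\]
By density, the claim shows that the map is bounded below, which proves the lemma.

Suppose that the left side is larger. By continuity the same holds with $1,q$ replaced by $\tau,q\tau$ for all $\tau$ near $1$. Hence the concave function $w(\tau)=w_\tau(f)$ satisfies $w(\tau)=w(q\tau)-\lambda$ near $1$. Its right derivative therefore satisfies $w'(1)=qw'(q)$. On the other hand, concavity gives
\[
w'(q)\le\frac{w(q)-w(1)}{q-1}=\frac{\lambda}{q-1}\le w'(1).
\]
Thus $w'(q)<0$ and $w'(1)=qw'(q)<w'(q)$, a contradiction.
\end{proof}

\subsection{Slopes and the division algebra $\sC$}\label{subsec:slopes}
For a bundle $\cV$ of rank $n$, let $\nu(\cV)=(\nu_1\ge\dots\ge\nu_n)$ be its slopes with multiplicity. For decreasing sequences, we write $\nu\succeq\nu'$ if the partial sums of $\nu$ are at least those of $\nu'$ and the total sums agree. Put
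\[
h_\lambda(\nu)=\sum_i\max(\lambda-\nu_i,0),\qquad h(\cV)=h_0(\nu(\cV))\in\ZZ_{\geq 0}.
\]
The function $\lambda\mapsto h_\lambda(\nu)$ is the Legendre transform of the convex polygon with slopes $\nu_i$. So if $\nu$ and $\nu'$ have the same sum, then
\begin{equation}\label{eq:legendre}
\nu\succeq\nu'\iff h_\lambda(\nu)\ge h_\lambda(\nu')\ \text{ for all }\lambda\in\QQ.
\end{equation}
If the inequalities on the right hold both for $\nu,\nu'$ and for $-\nu,-\nu'$, then the sums agree, as one sees by letting $\lambda\to\infty$. By (X1),
\begin{equation}\label{eq:twist}
h_\lambda(\nu(\cV))=\frac{h(\cV\otimes\cO(-\lambda))}{\rk\cO(\lambda)}.
\end{equation}
Questions about polygons thus reduce to questions about the single invariant $h$. The next lemma is due to Colmez \cite{Colmez} and Le Bras \cite{LeBras}. We include a proof in the form we need.

\begin{lemma}\label{lem:H}
There are a division algebra $\sC$, containing $E$ in its center, and an $E$-linear functor $\cH$ from vector bundles on $X$ to finite-dimensional right $\sC$-vector spaces, with the following properties.
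\begin{enumerate}
\item $\dim_\sC\cH(\cV)=h(\cV)$.
\item A short exact sequence $0\to\cV'\to\cV\to\cV''\to0$ of bundles gives an exact sequence $\cH(\cV')\to\cH(\cV)\to\cH(\cV'')\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coherent sheaves with no summand of negative slope, and the bundles with only negative slopes, form a torsion pair. Let $\mathcal A\subset D^b(\mathrm{Coh}\,X)$ be the heart of the tilted $t$-structure \cite{HRS}. Its objects are the sums $\mathcal T\oplus\mathcal N[1]$, with $\mathcal T$ in the first class and $\mathcal N$ in the second. The degree is additive and non-negative on $\mathcal A$, so the objects of degree zero form a Serre subcategory. Let $\overline{\mathcal A}$ be the quotient. The object $\mathbf 1=\cO(1)$ has degree one, so it is simple in $\overline{\mathcal A}$, and $\sC=\operatorname{End}_{\overline{\mathcal A}}(\mathbf 1)$ is a division algebra.

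An effective divisor $D$ of degree $a>0$ gives exact sequences in $\mathcal A$
\[
0\to\cO\to\cO(a)\to\cO_D\to0,\qquad 0\to\cO\to\cO_D\to\cO(-a)[1]\to0 .
\]
Hence $\cO(a)\simeq\cO_D\simeq\cO(-a)[1]$ in $\overline{\mathcal A}$. Taking $D$ to be a point, then a reduced divisor, and then an arbitrary divisor, we see that every torsion sheaf is a sum of copies of $\mathbf 1$. Pushing forward the same sequences from an unramified extension shows that $\cO(a/k)$ and $\cO(-a/k)[1]$ are isomorphic in $\overline{\mathcal A}$ to torsion sheaves. So every object of degree $a$ is isomorphic to $\mathbf 1^{\oplus a}$, and $\Hom_{\overline{\mathcal A}}(\mathbf 1,-)$ is exact.

For the tilted $t$-structure, a bundle $\cV$ has cohomology only in degrees $0$ and $1$. In degree $1$ it is $\cV_{<0}[1]$, where $\cV_{<0}$ is the largest quotient of $\cV$ with negative slopes. Put $\cH(\cV)=\Hom_{\overline{\mathcal A}}(\mathbf 1,\cV_{<0}[1])$. Then (1) is clear, and (2) is the end of the long exact cohomology sequence.
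\end{proof}

By (2), \eqref{eq:legendre} and \eqref{eq:twist}, an extension of bundles satisfies $\nu(\cV)\preceq\nu(\cV'\oplus\cV'')$.

\subsection{Families}

\begin{definition}\label{def:family}
An \emph{algebraic family} over an $E$-scheme $S$ of finite type is a vector bundle $\cE$ on $X\times_ES$. An \emph{analytic family} over a rigid space $S$ is a vector bundle $\cE$ on $X^{\ad}\times_ES$. At a closed point $s$ with residue field $E_s$, the fiber $\cE_s$ is a bundle on $X_{E_s}$, and we put
\[
\nu(s)=\nu(\cE_s)/[E_s:E],\qquad h(s)=h_0(\nu(s)).
\]
\end{definition}

If $M$ is an $\cO_S$-module of finite length, then $\cE\otimes M$ is a vector bundle on $X$, and it depends exactly on $M$. By (X2), we have $h(s)=h(\cE\otimes E_s)/[E_s:E]$.

Over an affinoid algebra $A$, an analytic family is a finite projective $\cB\hotimes A$-module together with an isomorphism between its two base changes to $\cB'\hotimes A$. (These rings are strongly noetherian by \cite{KedNoeth}.) The fiber of the module at an $E$-point is free. Since nearby idempotent matrices are conjugate, the module is free over a neighborhood of that point. There the family is $\cM(\Phi)$ for some $\Phi\in\GL_n(\cB'\hotimes A)$.

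We may embed this neighborhood in a polydisc centered at the point, lift $\Phi$, and shrink. So for local questions we may assume that $A$ is the algebra of a small closed polydisc around $0\in E^m$, with coordinates $s=(s_1,\dots,s_m)$. We call such a family a \emph{germ}, and we allow ourselves to shrink the polydisc. We write $E\{s\}\subset E[[s]]$ for the ring of convergent power series.

\section{Semicontinuity Results}\label{sec:results}

\subsection{Two examples}

\begin{example}\label{ex:global}
On the annulus $|\pi|\le|s|\le1$ consider $\cM(\diag(s,s^{-1}))$. At an $E$-point the slopes are $(0,0)$ if $|s|=1$, and $(1,-1)$ if $|s|=|\pi|$. Both loci are Zariski dense, so Theorem~\ref{thm:B} has no global version.
\end{example}

\begin{example}\label{ex:continuous}
Let $0\ne\eta\in\Ext^1(\cO(1),\cO)$, and let $g:\cO_E^m\to E$ be continuous. The extension with class $g(s)\eta$ is $\cO(1/2)$ if $g(s)\ne0$, and $\cO\oplus\cO(1)$ otherwise. So every closed subset of $\cO_E^m$ is the non-semistable locus of a continuous family.
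\end{example}

\subsection{Algebraic families}

\begin{theorem}\label{thm:algebraic}
Let $\cE$ be an algebraic family over $S$. For all $r\in\RR$ and all $\nu$, the sets $\{s\mid h(s)\ge r\}$ and $\{s\mid\nu(s)\succeq\nu\}$ are Zariski closed in the set of closed points of $S$.
\end{theorem}

\begin{proof}
By \S\ref{subsec:slopes}, the second set is an intersection of sets of the first kind, for the twists of $\cE$ and $\cE^\vee$ by the bundles $\cO(-\lambda)$. So it suffices to treat the first set, and we may assume that $S=\Spec A$.

The pullback of $\cO(1)$ to $X\times S$ is ample. Hence there is a presentation $\cV_1\otimes_EA\to\cV_0\otimes_EA\to\cE\to0$ with bundles $\cV_0,\cV_1$ on $X$. The first map lies in $\Hom(\cV_1,\cV_0)\otimes_EA$. Applying $\cH$ to it gives an $n_0\times n_1$ matrix $d$ over $\sC\otimes_EA$.

Define the rank of a matrix over $\sC\otimes_E\overline E$ as follows. Choose a finite extension $E'$ over which the matrix is defined, let it act on columns with entries in $\sC\otimes_E E'$, and divide the $\sC$-dimension of the image by $[E':E]$. This rank does not increase under products or passage to submatrices, and it is additive on block diagonal matrices. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. By Lemma~\ref{lem:H},
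\[
h(s)=n_0-\rk d(s)\qquad\text{for }s\in S(\overline E).
\]
So we must show that $\Sigma=\{s\in S(\overline E)\mid\rk d(s)\le\rho\}$ is Zariski closed, for each $\rho\in\RR$.

Let $s_0$ be a point of the closure of $\Sigma$. Let $R$ be the coordinate ring over $\overline E$ of an irreducible component of this closure through $s_0$. Let $R_j\subset R$ be the span of the monomials of degree at most $j$ in a fixed finite set of generators, and choose $c$ such that $d$ has entries in $\sC\otimes_E R_c$. Multiplication by $d$ gives a map
\[
d_j:(\sC\otimes_E R_j)^{n_1}\to(\sC\otimes_E R_{j+c})^{n_0}.
\]
We estimate its rank in two ways.

Put $D=\dim R_{j+c}$. By density, there are points $s_1,\dots,s_D\in\Sigma$ of $\Spec R$ such that evaluation identifies $R_{j+c}$ with $\overline E^D$. Then $d_j$ factors through $\bigoplus_i d(s_i)$, so $\rk d_j\le\rho D$.

Next, filter $R$ by the powers of the maximal ideal of $s_0$. This filtration is separated because $R$ is a noetherian domain. Choose a basis of $R_{j+c}$ which is adapted to the filtration and contains a basis of $R_j$. Multiplication by $a\in R_c$ sends a basis vector $y\in R_j$ to $a(s_0)y$ plus terms of higher order. So the submatrix of $d_j$ indexed by the basis of $R_j$ is block triangular, with all diagonal blocks equal to $d(s_0)$. Therefore
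\[
\dim R_j\cdot\rk d(s_0)\le\rk d_j\le\rho\cdot\dim R_{j+c}.
\]
For large $j$, the dimension of $R_j$ is a polynomial in $j$. Letting $j\to\infty$ gives $\rk d(s_0)\le\rho$.
\end{proof}

\subsection{Formal equations for analytic families}

Let $\cE$ be a germ at $0\in E^m$. An \emph{arc} over a finite extension $E'$ is an element $\gamma\in(tE'[[t]])^m$. We also view it as a homomorphism $E[[s]]\to E'[[t]]$. The arc \emph{lies on} a closed subset $Y\subset\Spec E[[s]]$ if its kernel belongs to $Y$. The Zariski closure of a set of arcs is the closure of the set of their kernels. We put
\[
h(\gamma)=\lim_{j\to\infty}\frac{h\bigl(\cE\otimes_\gamma E'[t]/t^j\bigr)}{j\,[E':E]},
\]
where the bundles are taken on $X$.

This number does not change if we enlarge $E'$ or conjugate $\gamma$ over $E$. By (X2), replacing the base field $E$ by a finite extension multiplies the invariants $h(\gamma)$ by the degree of that extension. The next lemma, applied over $E'$, shows in particular that the limit exists.

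\begin{lemma}\label{lem:matrix}
There is an $n_0\times n_1$ matrix $d$ over $\sC[[s]]$ such that, for every arc $\gamma$ over $E$,
\[
h(\gamma)=n_0-\rk d(\gamma).
\]
Here the variables are central, and the rank is taken over the division ring $\sC((t))$.
\end{lemma}

\begin{proof}
Let $\fm=(s_1,\dots,s_m)$ and $N_j=\cH(\cE\otimes A/\fm^j)$. The functor $M\mapsto\cH(\cE\otimes M)$ is right exact. Using a free presentation, we get $\cH(\cE\otimes M)=N_j\otimes_AM$ for every finite $A/\fm^j$-module $M$. In particular $N_{j+1}/\fm^jN_{j+1}=N_j$. So $N=\varprojlim N_j$ is a finitely generated module over the noetherian ring $\sC[[s]]$, and $N/\fm^jN=N_j$.

Let $d$ be a presentation matrix of $N$. Then $\cH(\cE\otimes_\gamma E[t]/t^j)$ is the cokernel of $d(\gamma)$ modulo $t^j$. Row and column operations over $\sC[[t]]$ make $d(\gamma)$ diagonal, with entries equal to $0$ or to powers of $t$. Hence the cokernel has dimension $j(n_0-\rk d(\gamma))+O(1)$.
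\end{proof}

Fix $r\in\RR$. Call a closed subset $Y\subset\Spec E[[s]]$ \emph{special} if every arc lying on $Y$, over every finite extension of $E$, satisfies $h(\gamma)\ge r$.

\begin{proposition}\label{prop:formal}
Let $E'/E$ be finite, and let $\Sigma$ be the set of arcs over $E'$ with $h(\gamma)\ge r$. Then the Zariski closure of $\Sigma$ is special.
\end{proposition}

\begin{proof}
Let $\gamma_0$ be an arc on the closure. Enlarging $E'$ only enlarges $\Sigma$, so we may assume that $E'/E$ is Galois and that $\gamma_0$ is defined over $E'$. The ideal of $\Sigma$ in $E'[[s]]$ is Galois stable, hence generated by elements of $E[[s]]$. It is therefore killed by $\gamma_0$. After changing the base field and rescaling $r$, we may thus assume that $E'=E$.

Let $\Spec R$ be an irreducible component of the closure on which $\gamma_0$ lies, with its reduced structure. The arcs of $\Sigma$ lying on $\Spec R$ are Zariski dense in it. Put
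\[
\Lambda=\varprojlim_j\,\sC\otimes_ER/\fm^j .
\]
This is a quotient of $\sC[[s]]$, so it is left and right noetherian. Fix an $E$-basis $(c_\beta)$ of $\sC$. An element of $\Lambda$ is uniquely a sum $y=\sum c_\beta\otimes y_\beta$, whose \emph{coordinates} $y_\beta\in R$ tend to zero. An arc over $E$ kills $y$ if and only if it kills all the $y_\beta$. Since $R$ is a domain, any finitely many nonzero elements of $\Lambda$ remain nonzero along some arc of $\Sigma$. It follows that $\Lambda$ is a domain. Being noetherian, it has a division ring of fractions $Q$ \cite[Theorem 2.1.15]{MR}.

Let $k=\rk d(\gamma_0)$, and choose a $k\times k$ submatrix $M$ of $d$ such that $M(\gamma_0)$ is invertible over $\sC((t))$. We claim that $M$ is injective on $\Lambda^k$.

Suppose that $My=0$ with $y\ne0$. Let $\fp_0\subset R$ be the kernel of $\gamma_0$, and let $J_i=\fp_0^iR_{\fp_0}\cap R$. The ideals $J_i$ have zero intersection, so there is a largest $i$ such that all coordinates of all entries of $y$ lie in $J_i$. The module $J_i/J_{i+1}$ is finitely generated and torsion-free over $R/\fp_0\subset E[[t]]$, so it embeds in a free module. Hence there is an $R$-linear map $\psi:J_i\to E[[t]]$ which does not kill all these coordinates. By the Artin--Rees lemma, $\psi$ is continuous for the topology induced from $R$. Applying it coordinatewise gives a nonzero vector $\psi(y)\in\sC[[t]]^k$ with
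\[
M(\gamma_0)\psi(y)=\psi(My)=0 .
\]
This contradicts the choice of $M$ and proves the claim.

So $M$ is invertible over $Q$. Clearing right denominators, we find a matrix $M'$ over $\Lambda$ and $0\ne g\in\Lambda$ with $MM'=g\cdot1$. Choose $\gamma\in\Sigma$ on $\Spec R$ with $g(\gamma)\ne0$. Then $M(\gamma)$ is invertible, and Lemma~\ref{lem:matrix} gives
\[
h(\gamma_0)=n_0-k\ge n_0-\rk d(\gamma)=h(\gamma)\ge r.\qedhere
\]
\end{proof}

\subsection{A normal form and its modifications}\label{subsec:normal}

We now relate arcs to points. Write the central fiber as
\[
\cE_0=\cM(b),\qquad b=\diag(b_1,\dots,b_l),
\]
where $b_i$ is standard, $\cM(b_i)$ is semistable of slope $\lambda_i$, and $\lambda_1<\dots<\lambda_l$. We divide all matrices into the corresponding blocks. For a matrix $y$ over $\cB$ put
\[
y^\varphi=b\varphi(y)b^{-1},\qquad \partial y=y-y^\varphi .
\]
On the block $(i,j)$, the map $\partial$ computes the cohomology of a semistable bundle of slope $\lambda_i-\lambda_j$, given by a standard matrix. It is surjective for $i\ge j$ by (X1), and it has closed image for $i<j$ by Lemma~\ref{lem:closed}.

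Every Banach space over $E$ has an orthonormal basis for an equivalent norm, so continuous surjections of Banach spaces split. For $i<j$ we may therefore choose a closed complement $H_{ij}$ to the image of $\partial$ in the block $(i,j)$. Put $H=\bigoplus_{i<j}H_{ij}\subset M_n(\cB')$.

\begin{proposition}\label{prop:normal}
\begin{enumerate}
\item After shrinking the polydisc, $\cE\simeq\cM((1+\kappa)b)$ for some $\kappa\in H\hotimes A$ with $\kappa(0)=0$.
\item If $0\ne\eta\in H$, then $\nu(\cM((1+\eta)b))$ is strictly smaller than $\nu(\cE_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) After a constant change of basis, $\cE=\cM((1+\delta)b)$ with $\delta(0)=0$. Shrinking the polydisc makes $\|\delta\|$ as small as we like. The matrix $1+y$ is a morphism $\cM((1+\kappa)b)\to\cE$ if and only if
\[
\partial y+\kappa=\delta+\delta y^\varphi-y\kappa .
\]
The map $(y,\kappa)\mapsto\partial y+\kappa$ from $M_n(\cB)\oplus H$ to $M_n(\cB')$ is surjective. Let $\sigma$ be a continuous $E$-linear section, extended to the completed tensor products with $A$. For small $\delta$, the map
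\[
(y,\kappa)\longmapsto\sigma(\delta+\delta y^\varphi-y\kappa)
\]
is a contraction of the ball of radius $\|\sigma\|\,\|\delta\|$. Its fixed point solves the equation and vanishes at $s=0$. The matrix $1+y$ is invertible because $y$ is small.

(2) The bundle $\cV=\cM((1+\eta)b)$ has a filtration $\cV_1\subset\dots\subset\cV_l=\cV$ with graded pieces $\cM(b_i)$. Hence $\nu(\cV)\preceq\nu(\cE_0)$. Suppose that equality holds. Then $\cV$ has a subbundle $\mathcal W\simeq\cM(b_l)$. The map $\mathcal W\to\cV/\cV_{l-1}$ is a map of semistable bundles of slope $\lambda_l$, so its kernel is semistable of that slope. The kernel lies in $\cV_{l-1}$, whose slopes are smaller, so it is zero. Comparing ranks and degrees shows that the map is an isomorphism. By induction on $l$, the filtration splits.

A splitting is an isomorphism $1+y:\cM(b)\to\cV$ with $y$ strictly upper block triangular. This means that $\partial y=\eta+\eta y^\varphi$. Choose $i<j$ with $\eta_{ij}\ne0$ and $j-i$ minimal. The block $(i,j)$ of this equation reads $\partial y_{ij}=\eta_{ij}$, which contradicts the choice of $H_{ij}$.
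\end{proof}

In particular $\nu(s)\preceq\nu(\cE_0)$ for all $E$-points $s$ near $0$. Only finitely many slope sequences of bundles on $X$ are dominated by a given one, so we may argue by induction on $\nu(\cE_0)$. The following construction provides the inductive step.

Fix $1\le c<l$. Let $\kappa^c$ be the component of $\kappa$ in $H^c=\bigoplus_{i\le c<j}H_{ij}$. In an orthonormal basis of $H^c$, the coordinates of $\kappa^c$ form a null family in $A$. The ideal they generate is generated by finitely many of them. We denote these by
\[
f^c_k=\ell_k(\kappa^c),\qquad 1\le k\le N_c,
\]
where the $\ell_k$ are coordinate functionals. Ideals of $A$ are closed. By the open mapping theorem, we can therefore write
\[
\kappa^c=\sum_kf_k^c\,\eta_k,\qquad \eta_k\in H^c\hotimes A .
\]
Introduce new variables $u=(u_k)$ and $\theta$. Let $\cE^c=\cM((1+\kappa')b)$ be the family in the variables $(s,u,\theta)$ given by
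\[
\kappa'=\kappa-\kappa^c+\sum_ku_k\eta_k ,
\]
and let $T_c$ be the analytic subspace defined by the equations $f_k^c(s)=\theta u_k$.

\begin{lemma}\label{lem:modify}
\begin{enumerate}
\item If all the $f^c_k$, for all $c$, vanish at an $E$-point $s$, then $h(s)=h(\cE_0)$. If they vanish along an arc $\gamma$, then $h(\gamma)=h(\cE_0)$.
\item The families $\cE$ and $\cE^c$ have the same invariant $h$ at every $E$-point of $T_c$ with $\theta\ne0$. The same holds along every arc over $E$ on $T_c$, centered at a point $(0,u_0,0)$, along which $\theta\neq0$.
\item Let $z=(0,u_0,0)$ be an $E$-point with $u_0\ne0$. Suppose that $z$ is a limit of points as in (2), or the center of an arc as in (2). Then $\nu(\cE^c_z)$ is strictly smaller than $\nu(\cE_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every block of $\kappa$ occurs in some $\kappa^c$. So $\kappa$ vanishes at the point, or along the arc, and the family is constant there.

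(2) On $T_c$ we have $\kappa^c=\theta\sum u_k\eta_k$. Let $g$ be the diagonal matrix which equals $\theta$ on the first $c$ blocks and $1$ on the others. Let $g'$ be the one which equals $1$ on the first $c$ blocks and $\theta$ on the others. Over $T_c$ they define morphisms $g:\cE^c\to\cE$ and $g':\cE\to\cE^c$, and both composites are multiplication by $\theta$. This settles the case of points.

For an arc, tensor with $E[t]/t^j$ and apply $\cH$. By right exactness, the cokernels of $\theta$ on the two resulting $\sC$-vector spaces have dimension bounded independently of $j$. So the dimensions of these spaces differ by a bounded amount, and the limits agree.

(3) On $T_c$ we have
\[
\theta\,\ell_k\Bigl(\sum_iu_i\eta_i\Bigr)=\ell_k(\kappa^c)=\theta u_k .
\]
We cancel $\theta$ and pass to the limit, or put $t=0$. This gives $\ell_k(\sum_i u_{0,i}\eta_i(0))=u_{0,k}$ for all $k$. Hence $\kappa'(z)$ is a nonzero element of $H$, and Proposition~\ref{prop:normal}(2) applies.
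\end{proof}

\subsection{Approximation and selection of arcs}

We use two classical theorems.

\begin{enumerate}
\item[(A)] \emph{Artin approximation} \cite[Theorem 1.2]{Artin}. Consider finitely many convergent equations $G(t,y)=0$ over a valued field of characteristic zero, where $t$ and $y$ are tuples of variables. Every formal solution $y(t)$ without constant term agrees to any prescribed order with a convergent solution.
\item[(B)] \emph{Curve selection} \cite[\S3]{DvdD}. If $0$ lies in the closure of a subanalytic set $Z\subset\ZZ_p^m$, there is an analytic map $g:\ZZ_p\to\ZZ_p^m$ with $g(0)=0$ and $g(t)\in Z$ for $t\ne0$.
\end{enumerate}

We apply (B) only to sets $\{G=0,\ \Theta\ne0\}\subset E^m$, where $G$ is a finite subset of $E\{s\}$ and $\Theta\in E\{s\}$. We regard $E^m$ as a $\QQ_p$-vector space for this purpose. The Taylor series of $g$ is then an arc $\gamma$ over $E$ with $G(\gamma)=0$ and $\Theta(\gamma)\ne0$.

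\begin{proposition}\label{prop:arcs}
Let $\cE$ be a germ at $0\in E^m$.
\begin{enumerate}
\item Let $\gamma$ be an arc over $E$, and let $G\subset E\{t,s\}$ be a finite set with $G(t,\gamma(t))=0$. For every $N$ there is a convergent arc $\gamma'\equiv\gamma\pmod{t^N}$ over $E$ such that $G(t,\gamma'(t))=0$ and $h(\gamma')=h(\gamma)$.
\item Let $G\subset E\{s\}$ be finite, let $\Theta\in E\{s\}$, and let $a\in\ZZ$. Suppose that $0$ is the limit of a sequence of $E$-points $s^{(j)}$ with $G(s^{(j)})=0$, $\Theta(s^{(j)})\ne0$ and $h(s^{(j)})=a$. Then there is an arc $\gamma$ over $E$ with $G(\gamma)=0$, $\Theta(\gamma)\ne0$ and $h(\gamma)=a$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove both statements by induction on $\nu(\cE_0)$, for germs in any number of variables. We use the notation of \S\ref{subsec:normal}.

(1) Suppose that all the $f_k^c$ vanish along $\gamma$. This is automatic when $\cE_0$ is semistable. Apply (A) to the equations $G=0$ and $f_k^c=0$. By Lemma~\ref{lem:modify}(1), the resulting arc satisfies $h(\gamma')=h(\cE_0)=h(\gamma)$.

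Otherwise, for some $c$ we can write $f_k^c(\gamma)=t^iu_k(t)$, with $i\ge1$ and $u(0)\ne0$. Then $\widetilde\gamma=(\gamma,u,t^i)$ is an arc on $T_c$ centered at $z=(0,u(0),0)$. By Lemma~\ref{lem:modify}(3), the induction hypothesis applies to the germ of $\cE^c$ at $z$. Apply it to $\widetilde\gamma$ and the equations
\[
G=0,\qquad f^c_k=\theta u_k,\qquad\theta=t^i .
\]
By Lemma~\ref{lem:modify}(2), the $s$-component of the resulting convergent arc has the required properties.

(2) Suppose that all the $f_k^c$ vanish at infinitely many of the $s^{(j)}$. Then $a=h(\cE_0)$. Apply (B) to the conditions $G=0$, $f_k^c=0$ and $\Theta\ne0$, and conclude by Lemma~\ref{lem:modify}(1).

Otherwise, after passing to a subsequence, there is a $c$ such that the vector $(f_k^c(s^{(j)}))_k$ is nonzero for all $j$. Write it as $\theta^{(j)}u^{(j)}$, with $\theta^{(j)}\in E^\times$ and $\|u^{(j)}\|=1$. Then $\theta^{(j)}\to0$. Since $E$ is locally compact, we may assume that $u^{(j)}\to u_0\ne0$. By Lemma~\ref{lem:modify}(2) and (3), the induction hypothesis applies to the germ of $\cE^c$ at $(0,u_0,0)$, to the points $(s^{(j)},u^{(j)},\theta^{(j)})$, and to the conditions
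\[
G=0,\qquad f^c_k=\theta u_k,\qquad\theta\,\Theta\ne0 .
\]
The $s$-component of the resulting arc is the required $\gamma$, again by Lemma~\ref{lem:modify}(2).
\end{proof}

\subsection{Convergence and the main theorem}

The following lemma is the $p$-adic form of a classical fact (cf.\ \cite{AM}).

\begin{lemma}\label{lem:lines}
Let $f\in E[[x_1,\dots,x_e]]$. If $f(at)\in E[[t]]$ is convergent for all $a$ in a non-empty open subset of $\ZZ_p^e$, then $f$ is convergent.
\end{lemma}

\begin{proof}
Let $f_j$ be the homogeneous part of $f$ of degree $j$. For $K\in\mathbb N$, the sets $\{a\mid|f_j(a)|\le K^{j+1}\text{ for all }j\}$ are closed, and together they cover the given open set. By Baire's theorem, one of them contains a ball $a_0+p^i\ZZ_p^e$.

The polynomial $f_j(a_0+p^iy)$ has degree at most $j$, and its Mahler coefficients have absolute value at most $K^{j+1}$. Its ordinary coefficients are therefore bounded by $K^{j+1}|j!|^{-1}\le K^{j+1}|p|^{-j}$. Substituting $y=p^{-i}(x-a_0)$, we see that the coefficients of $f_j$ are bounded by $K^{j+1}|p|^{-(i+1)j}$.
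\end{proof}

Recall that the word ``special'' refers to a fixed germ $\cE$ and a fixed $r\in\RR$.

\begin{proposition}\label{prop:convergence}
Let $Y=V(\fp)$ be maximal among the irreducible special subsets of $\Spec E[[s]]$. Then the prime ideal $\fp$ is generated by convergent series.
\end{proposition}

\begin{proof}
Put $R=E[[s]]/\fp$ and $e=\dim R$. We may assume that $e\ge1$. After a linear change of coordinates, $x=(s_1,\dots,s_e)$ is a system of parameters of $R$. Then $E[[x]]\subset R$ is a finite extension, say of generic degree $k$. Since $E[[x]]$ is normal, every element of $R$ has a monic minimal polynomial over $E[[x]]$ of degree at most $k$. For $i>e$, let $P_i(x,T)$ be the minimal polynomial of $s_i$. We shall show that the $P_i$ are convergent.

\emph{Step 1: isolating $Y$.} Let $E'$ be the compositum of all extensions of $E$ of degree at most $k$. It is finite over $E$. By Proposition~\ref{prop:formal}, the Zariski closure $Z$ of the set of arcs over $E'$ with $h\ge r$ is special. Let $Y'$ be the union of the irreducible components of $Z$ which are not contained in $Y$. By maximality of $Y$, none of these components contains $Y$. So there is a $\Delta\in E[[s]]$ which vanishes on $Y'$ and does not belong to $\fp$. By construction,
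\begin{equation}\label{eq:isolate}
\text{every arc $\gamma$ over $E'$ with $h(\gamma)\ge r$ and $\Delta(\gamma)\ne0$ lies on $Y$.}
\end{equation}
Choose $0\ne\Delta_0\in E[[x]]\cap\Delta R$.

\emph{Step 2: the branches over a general line converge.} Let $0\ne a\in\ZZ_p^e$ be such that $\Delta_0(at)\ne0$. Consider the homomorphisms $\gamma:R\to\overline{E((t))}$ which extend $x\mapsto at$. There are finitely many of them. The map $E[[x]]\to E[[t]]$ is surjective, so the field generated by $\gamma(R)$ over $E((t))$ has a primitive element in $\gamma(R)$. It therefore has degree at most $k$. By Puiseux's theorem and the choice of $E'$, it is contained in $E'((\tau))$, where $\tau^{k!}=t$.

Thus each such $\gamma$ is an arc over $E'$ in the variable $\tau$. It lies on $Y$, so $h(\gamma)\ge r$. Moreover $\Delta(\gamma)\ne0$, because $\Delta_0(at)\neq0$.

Apply Proposition~\ref{prop:arcs}(1) over $E'$, with the equations $x=a\tau^{k!}$. We obtain convergent arcs $\gamma_N\equiv\gamma\pmod{\tau^N}$ which have the same $x$-coordinates as $\gamma$ and satisfy $h(\gamma_N)\ge r$. For large $N$ we have $\Delta(\gamma_N)\ne0$, so $\gamma_N$ lies on $Y$ by \eqref{eq:isolate}. It is then one of the finitely many homomorphisms above. Hence $\gamma_N=\gamma$ for large $N$, and $\gamma$ is convergent.

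\emph{Step 3: the equations converge.} The ring $R$ is finite over its subring $E[[x]][T]/(P_i)$. So every root of $P_i(at,T)$ has the form $\gamma(s_i)$, with $\gamma$ as in Step 2. Consequently the coefficients of $P_i(at,T)$ are convergent. This holds for every $a\ne0$ at which the lowest homogeneous part of $\Delta_0$ does not vanish. By Lemma~\ref{lem:lines}, $P_i\in E\{x\}[T]$.

Let $\fq=\fp\cap E\{s\}$. This prime ideal contains the series $P_i(x,s_i)$, so the ring $E[[s]]/\fq E[[s]]$ has dimension at most $e$. The ideal $\fq E[[s]]$ is prime. Indeed, if it contains a product $gg'$, then (A) approximates $g$ and $g'$ to any order by convergent series whose product lies in $\fq$. So $g$ or $g'$ lies in the closure of $\fq$, which is $\fq E[[s]]$. Since $\fq E[[s]]\subset\fp$ and $\dim R=e$, we conclude that $\fp=\fq E[[s]]$.
\end{proof}

We can now prove Theorem~\ref{thm:B}.

\begin{theorem}\label{thm:analytic}
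Let $\cE$ be an analytic family over $S$, and let $x\in S(E)$. There is an affinoid neighborhood $U$ of $x$ such that, for all $r$ and $\nu$, the sets $\{s\in U(E)\mid h(s)\ge r\}$ and $\{s\in U(E)\mid\nu(s)\succeq\nu\}$ are the sets of $E$-points of Zariski closed subsets of $U$.
\end{theorem}

\begin{proof}
We may assume that $\cE$ is a germ at $0\in E^m$. By Proposition~\ref{prop:normal}, $\nu(s)$ takes finitely many values at $E$-points near $0$, and they all have the same sum. So there are only finitely many sets to consider. By \eqref{eq:legendre} and \eqref{eq:twist}, each set of the second kind is empty, or is a finite intersection of sets of the first kind for twists of $\cE$. It thus suffices to treat the set $\{h\ge r\}$ for a single $r$.

By Proposition~\ref{prop:formal}, the arcs over $E$ with $h\ge r$ lie on finitely many irreducible special subsets. Since $\Spec E[[s]]$ has finite dimension, each of these subsets is contained in a maximal one. By Proposition~\ref{prop:convergence}, the union of these finitely many maximal subsets is defined by a finite set $G\subset E\{s\}$. So for every arc $\gamma$ over $E$,
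\begin{equation}\label{eq:arcs}
h(\gamma)\ge r\iff G(\gamma)=0 .
\end{equation}
We claim that the same equivalence holds for the $E$-points near $0$.

If not, there is a sequence $s^{(j)}\to0$ of points at which it fails. After passing to a subsequence, $h(s^{(j)})$ has a constant value $a$. If $a<r$, then $G(s^{(j)})=0$ for all $j$, and Proposition~\ref{prop:arcs}(2) gives an arc with $G(\gamma)=0$ and $h(\gamma)=a$. If $a\ge r$, then some $\Theta\in G$ is nonzero at infinitely many of the $s^{(j)}$, and Proposition~\ref{prop:arcs}(2) gives an arc with $\Theta(\gamma)\ne0$ and $h(\gamma)=a$. Both conclusions contradict \eqref{eq:arcs}.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Newton strata and the admissible locus}

Let $E=\QQ_p$. Let $C$ be a complete algebraically closed extension of $W(\overline{\mathbb F}_p)[1/p]$, and take $F=C^\flat$. The curve has a closed point $i:\Spec C\to X$. Let $\cV$ be a vector bundle on $X$, and let $\Gr$ be a Grassmannian of subspaces of the $C$-vector space $V=i^*\cV$. A point $W\in\Gr(C)$ defines the modification
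\[
\cV_W=\ker\bigl(\cV\to i_*(V/W)\bigr).
\]
The \emph{Newton strata} of $\Gr(C)$ are the fibers of the map $W\mapsto\nu(\cV_W)$.

\begin{corollary}\label{cor:newton}
Let $S$ be a scheme of finite type over $\QQ_p$, and let $f:S_C\to\Gr$ be a morphism of $C$-schemes. For all $\nu$ and $r$, the sets
\[
\{s\in S(\QQ_p)\mid\nu(\cV_{f(s)})\succeq\nu\},\qquad\{s\in S(\QQ_p)\mid h(\cV_{f(s)})\ge r\}
\]
are the sets of $\QQ_p$-points of closed subschemes of $S$.
\end{corollary}

\begin{proof}
The scheme $S_C$ is a Cartier divisor in $X\times S$, and $f$ defines a locally free quotient $\mathcal Q$ of $V\otimes_C\cO_{S_C}$. The kernel $\cE$ of the surjection from the pullback of $\cV$ onto $\mathcal Q$ is a vector bundle on $X\times S$. Since $\mathcal Q$ is flat over $S$, we have $\cE_s=\cV_{f(s)}$ for $s\in S(\QQ_p)$. Now apply Theorem~\ref{thm:algebraic}.
\end{proof}

Two cases are of interest for $p$-divisible groups. If $\cV=\cO^n$, then $W$ is, up to a Tate twist, the Hodge--Tate filtration of a $p$-divisible group over $\cO_C$. The slopes of $\cV_W(1)$ are the Newton slopes of its special fiber \cite[Theorem B and \S5.1]{SW}. So the Newton polygon of the special fiber is Zariski semicontinuous when the Hodge--Tate period moves along a variety over $\QQ_p$.

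Suppose instead that $\cV$ is the bundle attached to a $p$-divisible group $\mathbb X$ over $\overline{\mathbb F}_p$, and that $\Gr$ parametrizes subspaces of codimension $\dim\mathbb X=\deg\cV$. Then $\cV_W$ has degree zero, and $W$ is called \emph{admissible} if $\cV_W$ is trivial. The admissible points form the image of the period morphism from the Rapoport--Zink space of $\mathbb X$ (see \cite{Faltings,Hartl} and \cite[Theorem 6.2.1]{SW}).

\begin{corollary}\label{cor:admissible}
Let $C^N\subset\Gr(C)$ be a standard affine chart and $L\subset C^N$ a finite-dimensional affine $\QQ_p$-subspace. The non-admissible points of $L$ form an algebraic subset of $L$ defined over $\QQ_p$. If $L$ is a line which contains an admissible point, this subset is finite.
\end{corollary}

\begin{proof}
An affine isomorphism $\QQ_p^m\simeq L$ extends to a morphism $f:\mathbb A^m_C\to\mathbb A^N_C$. By (X1), a bundle of degree zero is non-trivial if and only if its invariant $h$ is at least $1$. The first assertion therefore follows from Corollary~\ref{cor:newton}. The second follows because a proper closed subset of the affine line is finite.
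\end{proof}

\subsection{Families of $\varphi$-modules}

Let $\mathcal R$ be the Robba ring over $\QQ_p$, with $\varphi(T)=(1+T)^p-1$. Let $A$ be an $E$-affinoid algebra and $S=\operatorname{Sp}A$. A family $M$ of $\varphi$-modules over $S$ is a vector bundle on the product of $S$ with an annulus $\rho\le|T|<1$, together with an isomorphism $\varphi^*M\simeq M$ near the boundary $|T|=1$ \cite{KLfam,Liu}.

Take $F=\mathbb C_p^\flat$. Base change to the extended Robba ring turns $M$ into a vector bundle $\cE$ on
\[
X^{\ad}_{\QQ_p}\times_{\QQ_p}S=X^{\ad}_E\times_ES .
\]
This base change preserves slope filtrations \cite[Theorem 3.1.2]{KedRel}. So for $s\in S(E)$, the slopes of $M_s$ agree with those of $\cE_s$, up to a fixed sign and normalization. In particular, $M_s$ is \'etale if and only if $\cE_s$ is trivial. Theorem~\ref{thm:analytic} therefore applies to the slope polygons of $M$. We state the case of the \'etale locus.

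\begin{corollary}\label{cor:robba}
Let $x\in S(E)$.
\begin{enumerate}
\item There is an affinoid neighborhood $U$ of $x$ such that the points $s\in U(E)$ at which $M_s$ is not \'etale are the $E$-points of a Zariski closed subset of $U$.
\item Suppose that $S$ is smooth at $x$, and that $x$ is a limit of points of $S(E)$ at which $M$ is \'etale. Then $M$ is \'etale at all $E$-points near $x$ outside the zero set of a nonzero analytic function. In particular, the exceptions are nowhere dense and have measure zero.
\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:normal}, the degree of $\cE_s$ is constant near $x$. If it is nonzero, no nearby fiber is \'etale. If it is zero, the non-\'etale locus is $\{h\ge1\}$, and (1) follows from Theorem~\ref{thm:analytic}. In case (2) we may take $U$ to be a polydisc. It contains an \'etale point, so one of the functions defining the closed subset of (1) is nonzero.
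\end{proof}

\end{document}
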